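\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Flat holonomy and non-embeddability]{Flat holonomy and local non-embeddability of Levi-flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the non-embeddability criterion of Koike and Ogawa to arbitrary compact complex submanifolds of a leaf, arbitrary non-trivial flat holonomy groups and bi-H\"older embeddings, with no assumption on defining functions. For an elliptic curve in a two-dimensional leaf, we determine exactly when their retraction hypothesis can be dropped as well. We also prove a conjecture of Della Sala on compact leaves.
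\end{abstract}

\maketitle

\section{Introduction}

Which features of a Levi-flat manifold, visible near a compact piece of a single leaf, prevent it from being a real hypersurface of a complex manifold? We study the obstruction which comes from \emph{flat} holonomy, that is, from holonomy germs infinitely tangent to the identity. Our tool is the deformation theory of compact and pseudoconcave submanifolds.

Let $(M,\mathcal F,J_{\mathcal F})$ be a $C^\infty$ Levi-flat manifold of dimension $2n+1$ and $L$ a leaf. Barrett \cite{B} deduced from Ueda's theory \cite{U} that the flat holonomy of the torus leaf prevents the Reeb foliation of $S^3$ from being a smooth hypersurface of a complex surface. Further results in dimension $3$ are due to Barrett and Inaba \cite{BI} and to Inaba \cite{I}. Della Sala \cite{D} treated compact leaves of any dimension with flat contracting holonomy, provided that the holonomy covering extends through its ends. At the end of the arXiv version of \cite{D} he conjectured that flatness alone suffices.

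Koike and Ogawa \cite[Theorems 1.1 and 1.3]{KO} found a criterion which applies to non-compact leaves. For $n=2$ it says that $M$ has no Levi-flat $C^\infty$-embedding into a complex $3$-manifold if $L$ contains an elliptic curve $C$ near which
\begin{itemize}
\item[(i)] the holonomy group is infinite cyclic, generated by a flat contraction,
\item[(ii)] $M$ has a smooth retraction onto $L$, locally biholomorphic and surjective on each leaf, and
\item[(iii)] $C$ is the zero set of a holomorphic function on $L$.
\end{itemize}
For general $n$ they make similar assumptions near a compact hypersurface of $L$ which contains an elliptic curve.

We need three terms. A \emph{concave submanifold} of $L$ is a compact connected complex submanifold $C$ of positive dimension whose boundary is either empty, or smooth with a negative Levi eigenvalue at each point (see \S\ref{ss:concave}). Its holonomy group $\HH(C)$, the image of $\pi_1(C)$, is called \emph{flat} if all its elements are flat. A \emph{bi-H\"older Levi-flat embedding} is an injective map into a complex manifold which is a holomorphic immersion on each leaf, and which is locally H\"older continuous together with its inverse. Levi-flat embeddings of class $C^1$ are of this kind.

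\begin{theorem}\label{thm:main}
Let $M$ be a Levi-flat $(2n+1)$-manifold and $C$ a concave submanifold of a leaf $L$. Suppose that $\HH(C)$ is flat and non-trivial, and that one of the following holds:
\begin{itemize}
\item[(a)] a neighborhood of $C$ in $M$ has a smooth retraction onto a neighborhood of $C$ in $L$ which is locally biholomorphic on each leaf;
\item[(b)] $\partial C=\emptyset$ and $H^1(C,N_{C/L})=0$;
\item[(c)] $\dim_\CC C=n$.
\end{itemize}
Then no neighborhood of $C$ in $M$ has a bi-H\"older Levi-flat embedding into a complex $(n+1)$-manifold.
\end{theorem}

Case (a), applied to the elliptic curve, contains both theorems of Koike and Ogawa. It removes (iii), the compact hypersurface, the ellipticity, the cyclic and contracting character of the holonomy, and the smoothness of the embedding. Case (c) with $C=L$ proves Della Sala's conjecture. It also covers pseudoconcave domains in non-compact leaves.

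One may now hope that (i) alone is enough. This is false, and we can list the exceptions. Let $C$ be a smooth compact connected curve in a complex surface $L$. Call $(L,C)$ \emph{obstructing} if the conclusion of Theorem \ref{thm:main} holds for every Levi-flat $5$-manifold which contains the germ $(L,C)$ in a leaf and has $\HH(C)$ flat and non-trivial. Call $C$ a \emph{regular fiber} if $C=\operatorname{div}(f)$ for a holomorphic function $f$ near $C$ in $L$.

\begin{theorem}\label{thm:surface}
Let $C\subset L$ be as above, of positive genus.
\begin{itemize}
\item[(1)] The pair $(L,C)$ is obstructing if $(C^2)>0$, or if $(C^2)=0$ and the Ueda type is finite, or if $(C^2)=0$, $C$ is elliptic and $N_{C/L}$ is non-trivial.
\item[(2)] If $(C^2)<0$ or $C$ is a regular fiber, then a neighborhood of $C$ in $L$ is a leaf of a $C^\infty$ Levi-flat hypersurface of a complex $3$-manifold, with $\HH(C)\cong\ZZ$ generated by a flat contraction.
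\end{itemize}
In particular, for an elliptic curve $C$, the pair $(L,C)$ is obstructing if and only if $(C^2)\geq0$ and $C$ is not a regular fiber.
\end{theorem}

Thus (i) and (ii) imply non-embeddability, whereas (i) and (iii) do not. In the presence of a retraction, we also get a necessary and sufficient condition on the holonomy. It applies in particular to elliptic curves in transversely oriented foliations.

\begin{corollary}\label{cor:iff}
Let $C$ be a concave submanifold of a leaf satisfying {\rm(a)}, with $\HH(C)$ abelian and orientation preserving. The following are equivalent:
\begin{itemize}
\item[(1)] some neighborhood of $C$ has a bi-H\"older Levi-flat embedding into a complex $(n+1)$-manifold;
\item[(2)] some neighborhood of $C$ has such an embedding which is a $C^\infty$-embedding;
\item[(3)] the identity is the only flat element of $\HH(C)$.
\end{itemize}
\end{corollary}

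Each of (a), (b), (c) implies that $C$ is \emph{movable}: it can be pushed into nearby plaques with errors of infinite order (Definition \ref{def:movable}). Theorem \ref{thm:main} is therefore a consequence of the next statement.

\begin{theorem}\label{thm:stability}
Let $C$ be a concave submanifold of a leaf $L$ of a Levi-flat $(2n+1)$-manifold $M$. Suppose that $\HH(C)$ is flat and that $C$ is movable into a side $M_+$ of $L$. If a neighborhood of $C$ in $L\cup M_+$ has a bi-H\"older Levi-flat embedding into a complex $(n+1)$-manifold, then $\HH(C)$ acts trivially on the side $M_+$.
\end{theorem}

As in \cite{B}, we produce a holomorphic function and apply the maximum principle. However, we do not look for a defining function of $L$. A finite-dimensional reduction in the manner of Kuranishi and Douady \cite{Do} gives a holomorphic one-parameter deformation of $C$ which leaves $L$. We pull $M$ back to the total space of this deformation, where the parameter is the function we need. The last step is akin to Inaba's theorem \cite{I} that continuous CR functions on compact Levi-flat manifolds are leafwise constant.

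Movability and concavity are discussed in \S2, and the deformation is constructed in \S3. The results above are proved in \S4. The examples of \S5 show that Theorem \ref{thm:main} fails for topological embeddings, for groups which merely contain a flat contraction, and for targets of dimension $n+2$. The last example embeds a Reeb foliation of $S^3$ smoothly into a complex $3$-manifold, a possibility left open in \cite[Example 5.1]{KO}.

We write $O(t^\infty)$ for a quantity which is $O(|t|^N)$ for every $N$. In Theorems \ref{thm:main} and \ref{thm:stability}, $L$ may be a boundary leaf.

\section{Preliminaries}

\subsection{Concave submanifolds}\label{ss:concave}
Precisely, a concave submanifold is a compact connected set $C=\{\rho\le0\}$ in a locally closed complex submanifold $Y$ of dimension $d\ge1$, where $\rho$ is smooth and has $0$ as a regular value. At each point of $\partial C=\{\rho=0\}$, the Levi form of $\rho$ is required to have a negative eigenvalue on the complex tangent space. The case $C=Y$ is allowed.

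We recall the basic property of such sets, which goes back to Andreotti \cite{A}. For $p\in C$ and a neighborhood $V$ of $p$ in $Y$, there is a neighborhood $V'\subset V$ of $p$ with
\[
\sup_{V'}|e|\le\sup_{V\cap\Int C}|e|\qquad\text{for all }e\in\OO(V).
\]
Indeed, for $p\in\partial C$ the negative eigenvalue gives a small analytic disc centered at $p$ with boundary in $\Int C$, and we apply the maximum principle to its translates. This yields:

\begin{lemma}\label{lem:max}
If $e$ is holomorphic near $p\in C$ and the restriction of $|e|$ to $C$ has a local maximum at $p$, then $e$ is constant near $p$. In particular, a function holomorphic near $C$ in $Y$ is constant near $C$.
\end{lemma}

A \emph{good covering} of $C$ is a finite covering by coordinate balls $V_j\Subset Y$ such that $\Omega_j=V_j\cap\Int C$ is a non-empty connected Lipschitz domain. Small balls centered at points of $C$ give arbitrarily fine good coverings. By the above, there are connected open sets $V_j^*$ with $V_j\cap C\subset V_j^*\subset V_j$ and
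\begin{equation}\label{eq:hull}
\sup_{V_j^*}|e|\le\sup_{\Omega_j}|e|\qquad\text{for all }e\in\OO(V_j).
\end{equation}
With each good covering we fix such sets, and functions $0\le\chi_j\in C_c^\infty(V_j^*)$ with $\sum\chi_j=1$ near $C$. We also fix $x_0\in\Int C$ and number the balls so that $\chi_1(x_0)>0$.

\begin{lemma}\label{lem:limit}
Let $\lambda_{kj}$ be transition functions of a holomorphic line bundle, defined near $\overline V_j\cap\overline V_k$. Let $e_j^\nu\in\OO(V_j)$ be sequences with
$0<m_\nu:=\max_j\sup_{\Omega_j}|e_j^\nu|<\infty$. Suppose that there are maps $\alpha_{kj}^\nu$ such that, for each compact $K\subset V_k^*$,
\[
\alpha_{kj}^\nu\to\mathrm{id},\qquad e_k^\nu\circ\alpha_{kj}^\nu-\lambda_{kj}e_j^\nu=o(m_\nu)
\]
uniformly on $V_j^*\cap K$. Then, along a subsequence, $e_j^\nu/m_\nu$ converges locally uniformly on $V_j^*$ to a function $e_j\not\equiv0$ for every $j$, and $e_k=\lambda_{kj}e_j$.
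\end{lemma}

\begin{proof}
By \eqref{eq:hull} and Montel's theorem, limits $e_j$ exist along a subsequence, and they satisfy $e_k=\lambda_{kj}e_j$. The sets $V_j^*$ and their union are connected. So if one $e_j$ vanishes identically, all do. Every $x\in\Omega_j$ lies in some $\supp\chi_k$, and hence
\[
|e_j^\nu(x)|\le\mathrm{const}\cdot|e_k^\nu(\alpha_{kj}^\nu(x))|+o(m_\nu).
\]
If all $e_k$ vanished, this would be $o(m_\nu)$ uniformly in $x$, contrary to the definition of $m_\nu$.
\end{proof}

\subsection{Levi-flat manifolds with flat holonomy}
A Levi-flat manifold has charts $(z_j,t_j)\in\CC^n\times\RR$ with smooth transition maps, in which $z_k$ is holomorphic in $z_j$ and $t_k$ depends only on $t_j$. Let $C\subset Y\subset L$ be concave with $\HH(C)$ flat. We replace $L$ by a small neighborhood which retracts onto $C$, and $M$ by a thin tube around it. Cover $C$ by finitely many charts with connected intersections, and transport one transverse coordinate along a maximal tree in the nerve. We obtain coordinates $t_j$, vanishing on $L$, with
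\begin{equation}\label{eq:flat}
t_k=\gamma_{kj}(t_j),\qquad\gamma_{kj}(t)=t+O(t^\infty).
\end{equation}
When the covering is refined we keep these coordinates. The set $M_+=\{t_j>0\}$ is a \emph{side} of $L$. The other side, if there is one, is obtained by changing all signs.

\begin{definition}\label{def:movable}
We say that $C$ is \emph{movable into $M_+$} if there are a finite open covering $\{Y_j\}$ of $C$ in $Y$, positive numbers $\tau_\nu\to0$, and holomorphic maps $\psi_j^\nu$ from $Y_j$ to the plaque $\{t_j=\tau_\nu\}$ with the following properties. The maps $\psi_j^\nu$ converge uniformly to the inclusion, and for each compact $K\subset Y_j\cap Y_k$,
\[
\sup_{x\in K}\dist\bigl(\psi_j^\nu(x),\psi_k^\nu(Y_k)\bigr)=O(\tau_\nu^\infty).
\]
\end{definition}

\begin{lemma}\label{lem:movable}
If $\HH(C)$ is flat, each of {\rm(a)}, {\rm(b)}, {\rm(c)} implies that $C$ is movable into every side of $L$.
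\end{lemma}

\begin{proof}
We take the sets $Y_j$ relatively compact in the charts.

(a) Let $p$ be the retraction, and let $\psi_j^\nu(x)$ be the point with $p=x$ and $t_j=\tau_\nu$. The points $\psi_j^\nu(x)$ and $\psi_k^\nu(x)$ lie on the same fiber of $p$, and their $t_k$-coordinates are $\gamma_{kj}(\tau_\nu)$ and $\tau_\nu$. Now use \eqref{eq:flat}.

(b) We use the formal part of Kodaira's stability argument \cite{Kod}. Write $z_j=(x_j,y_j)$ with $C=\{y_j=t_j=0\}$, and let
\[
x_k=a_{kj}(x_j,y_j,t_j),\qquad y_k=b_{kj}(x_j,y_j,t_j).
\]
By \eqref{eq:flat}, the Taylor series of these maps in the last variable satisfy the cocycle relations with one common parameter $t$. We construct $g_j^{(m)}(x,t)=\sum_{\mu=1}^m g_{j,\mu}(x)t^\mu$, with holomorphic coefficients, such that
\[
b_{kj}(x,g_j^{(m)},t)-g_k^{(m)}\bigl(a_{kj}(x,g_j^{(m)},t),t\bigr)=O(t^{m+1}).
\]
For $m=0$ there is nothing to do. Given $g^{(m)}$, the coefficients of $t^{m+1}$ on the left form a $1$-cocycle with values in $N_{C/L}$. Adding terms $g_{j,m+1}t^{m+1}$ changes it by an arbitrary coboundary, so (b) allows the induction to continue.

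At height $t$, the graphs $y_j=g_j^{(\nu)}(x_j,t)$ match up to an error at most $c_\nu t^{\nu+1}$. Choose $\tau_\nu\le1/\nu$ so small that $c_\nu\tau_\nu\le1$ and $|g_j^{(\nu)}(\cdot,\tau_\nu)|\le1/\nu$ on $Y_j$. The graphs at height $\tau_\nu$ define $\psi_j^\nu$.

(c) Put $\psi_j^\nu(z)=(z,\tau_\nu)$ in the $j$-th chart. In the $k$-th chart this point has the form $(z',\gamma_{kj}(\tau_\nu))$, so it is within $O(\tau_\nu^\infty)$ of $\psi_k^\nu(z')$.
\end{proof}

\subsection{Review of neighborhoods of curves}\label{ss:review}
The following results are needed only for Theorem \ref{thm:surface}. Here $C$ is a smooth compact curve.

Let $C$ lie in a surface, with $(C^2)=0$. If the Ueda type is finite, there is a strictly plurisubharmonic function on a deleted neighborhood of $C$ which tends to $+\infty$ at $C$ \cite[Theorem 1]{U}. If the type is infinite and the normal bundle is trivial, then $C$ is a regular fiber \cite[Theorem 3]{U}.

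A vector bundle on $C$ is ample if all its non-zero quotient bundles have positive degree \cite[Theorem 2.4]{H}. If $C$ lies in a complex manifold and its conormal bundle is ample, then $C$ is exceptional, and so has arbitrarily small strongly pseudoconvex neighborhoods $W$ \cite[\S3]{G2}. These satisfy $\dim H^1(W,\OO)<\infty$ \cite{G1}.

\section{Deformations of concave submanifolds}

No foliation appears in this section.

\begin{theorem}\label{thm:deform}
Let $S$ be a smooth hypersurface of a complex manifold $X$, and $C\subset Y\subset S$ a concave submanifold. Let $\{Y_j\}$ be a finite open covering of $C$ in $Y$, and let $\Psi_j^\nu\colon Y_j\to X$ be holomorphic maps converging uniformly to the inclusions. Suppose that there are positive numbers $\tau_\nu\to0$ and $A$ such that
\[
\dist(\Psi_j^\nu(Y_j),S)\ge\tau_\nu^A,\qquad
\sup_{x\in K}\dist\bigl(\Psi_j^\nu(x),\Psi_k^\nu(Y_k)\bigr)=O(\tau_\nu^\infty)
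\]
for each compact $K\subset Y_j\cap Y_k$. Then there are a complex manifold $\YY$, a holomorphic submersion $s\colon\YY\to\CC$ whose zero fiber is a neighborhood of $C$ in $Y$, and a holomorphic map $F\colon\YY\to X$ extending the inclusion, such that
\[
F^*S=q\cdot\operatorname{div}(s)\qquad\text{for some integer }q\ge1.
\]
\end{theorem}

\subsection{From approximate zeros to zeros}

\begin{lemma}\label{lem:null}
Let $\Phi\colon(H,0)\to(H',0)$ be a holomorphic map germ between Hilbert spaces, such that $d\Phi(0)$ has finite-dimensional kernel and closed range. Let $\ell$ be a continuous linear form on $H$. Suppose that $g^\nu\to0$, $\ell(g^\nu)\ne0$ and $\|\Phi(g^\nu)\|=O(|\ell(g^\nu)|^\infty)$. Then there is a holomorphic curve $s\mapsto g(s)$ with $g(0)=0$, $\Phi(g(s))\equiv0$ and $\ell(g(s))\not\equiv0$.
\end{lemma}

\begin{proof}
Let $a$ be the orthogonal projection of $g$ to the kernel $E$, and $b$ that of $\Phi(g)$ to the range. By the inverse function theorem, $(a,b)$ are holomorphic coordinates near $0$. Let $I\subset\OO_{E,0}$ be the ideal generated by the functions $a\mapsto\langle\Phi(a,0),h\rangle$, $h\in H'$.

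Suppose that $\ell(a,0)$ vanishes on the zero set of $I$. The Nullstellensatz gives $|\ell(a,0)|^N\le c\|\Phi(a,0)\|$ near $0$, for some $N\geq1$ and $c$. Since $\|b\|\le\|\Phi(a,b)\|$, and $\ell$ and $\Phi$ are Lipschitz near $0$, we get $|\ell(g)|^N\le c'\|\Phi(g)\|$ for all small $g$. This contradicts the hypothesis.

Hence the zero set of $I$ contains a holomorphic curve $a(s)$ through $0$ on which $\ell(a,0)\not\equiv0$. Each function $\langle\Phi(a(s),0),h\rangle$ vanishes near $s=0$, and therefore identically. Take $g(s)=(a(s),0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:deform}}
Take a good covering so fine that, after reindexing, $\overline V_j\subset Y_j$ and $\overline V_j$ lies in a chart $(x_j,v_j)$ of $X$ in which
\[
v_j=(y_j,w_j),\qquad Y=\{v_j=0\},\qquad S=\{w_j=0\}.
\]
Write $x_k=\alpha_{kj}(x_j,v_j)$ and $v_k=\beta_{kj}(x_j,v_j)$. For a family $g=(g_j)$ of maps, the failure of the graphs $v_j=g_j(x_j)$ to match is measured by
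\[
D_{kj}(g)(x)=\beta_{kj}(x,g_j(x))-g_k\bigl(\alpha_{kj}(x,g_j(x))\bigr).
\]
For large $\nu$, the map $\Psi_j^\nu$ parametrizes a graph $v_j=g_j^\nu(x_j)$ over a fixed neighborhood of $\overline V_j$. Here $g_j^\nu\to0$ with all derivatives. As these graphs have bounded slope, the hypothesis gives
\begin{equation}\label{eq:gap}
D_{kj}(g^\nu)=O(\tau_\nu^\infty)
\end{equation}
on a fixed neighborhood of $\overline V_j\cap\overline V_k$. By Cauchy's estimates the same holds for each derivative.

\smallskip\noindent\textbf{The equation.}
Fix an integer $m>d$. The Sobolev space $H^m(\Omega_j)$ is then an algebra of bounded continuous functions. Let $H_j$ be the closure, in vector-valued $H^m(\Omega_j)$, of the maps holomorphic near $\overline V_j$. By \eqref{eq:hull}, each $g_j\in H_j$ extends holomorphically to $V_j^*$, with $\sup_{V_j^*}|g_j|\le c\|g_j\|$. For small $g\in H=\bigoplus_jH_j$ put
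\[
\Phi(g)=\bigl(\chi_kD_{kj}(g)\bigr)_{j,k}\in H'=\bigoplus_{j,k}H^m(\Omega_j).
\]
In this formula $g_k$ is evaluated only on a fixed compact subset of $V_k^*$, where all its derivatives are controlled by $\|g_k\|$. Thus $\chi_kD_{kj}(g)$ is obtained by substituting $v=g_j(x)$ in a smooth function of $(x,v)$, each of whose derivatives is bounded independently of $g$. So $\Phi$ is well defined and bounded near $0$. It is holomorphic, because it is bounded and its value at each point $x$ is holomorphic in $g$.

Let $B_{kj}=\partial_v\beta_{kj}(\cdot,0)$, an invertible matrix. Then $(d\Phi(0)g)_{jk}=\chi_k(B_{kj}g_j-g_k)$, and so
\[
g_j=\sum_kB_{kj}^{-1}\bigl((d\Phi(0)g)_{jk}+\chi_kg_k\bigr)\quad\text{on }\Omega_j.
\]
The operators $g\mapsto\chi_kg_k\in H^m(\Omega_j)$ are compact by Montel's theorem. Hence $\|g\|\le c\|d\Phi(0)g\|+\|Tg\|$ for a compact operator $T$. It follows that $d\Phi(0)$ has finite-dimensional kernel and closed range.

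Let $\ell(g)$ be the $w_1$-component of $g_1(x_0)$. Then $|\ell(g^\nu)|\ge c\tau_\nu^A$ with $c>0$, while $\|\Phi(g^\nu)\|=O(\tau_\nu^\infty)$ by \eqref{eq:gap}. Lemma \ref{lem:null} gives a curve $g(s)$ of zeros of $\Phi$.

\smallskip\noindent\textbf{The family.}
Consider the submanifolds $\{v_j=g_j(s)(x_j)\}$ of $X\times\CC$. Let $p\in C$ with $\chi_j(p)\chi_k(p)>0$. Then $D_{kj}(g(s))$ vanishes on $\Omega_j$ near $p$, and so on a full neighborhood of $p$, for all small $s$. The $j$-th and $k$-th submanifolds thus have the same germ at $(p,0)$. They glue to a submanifold $\YY$ near $C\times\{0\}$. Let $F$ and $s$ be the two projections. We may assume that $\YY$ and its zero fiber are connected. Since $\ell(g(s))\not\equiv0$, we have $F(\YY)\not\subset S$.

\smallskip\noindent\textbf{The divisor $F^*S$.}
Let $q\geq1$ be the multiplicity of the zero fiber in $F^*S$, and write $w_j\circ F=s^qu_j$. The restrictions $u_j|_{s=0}$ form a section $u\not\equiv0$ of $N_{S/X}|_Y$ near $C$. It remains to show that $u$ has no zero on $C$.

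The transition functions of $N_{S/X}|_Y$ are $\lambda_{kj}=(w_k/w_j)|_Y$. Let $e_j^\nu$ be the $w_j$-component of $g_j^\nu$, so that $|e_j^\nu|\ge c\tau_\nu^A$. By \eqref{eq:gap},
\[
e_k^\nu\bigl(\alpha_{kj}(x,g_j^\nu(x))\bigr)=(\lambda_{kj}(x)+o(1))\,e_j^\nu(x)+O(\tau_\nu^\infty).
\]
Lemma \ref{lem:limit} gives a section $e$ of $N_{S/X}|_Y$ near $C$, which has no zero by Hurwitz's theorem. By Lemma \ref{lem:max}, $u/e$ is a constant, necessarily non-zero. Shrinking $\YY$ finishes the proof. \qed

\section{Proofs of the main results}

\subsection{Proof of Theorems \ref{thm:stability} and \ref{thm:main}}
A non-trivial flat group acts non-trivially on some side. So Theorem \ref{thm:main} follows from Theorem \ref{thm:stability} and Lemma \ref{lem:movable}, and we prove Theorem \ref{thm:stability}.

Let $\iota\colon L\cup M_+\to X$ be the embedding. After shrinking, it identifies $L$ with a smooth hypersurface of $X$, and it is bi-H\"older with one exponent $\theta\in(0,1]$. The maps $\Psi_j^\nu=\iota\circ\psi_j^\nu$ satisfy the hypotheses of Theorem \ref{thm:deform} for large $\nu$, with $S=L$ and any $A>1/\theta$. Let $\YY,s,F,q$ be given by that theorem. We write $Y$ for the zero fiber.

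\smallskip\noindent\textbf{Step 1: pulling back the plaques.}
Let $(z,w)$ be a small chart of $X$ at a point of $C$, with $L=\{w=0\}$. The restrictions of $\iota$ to the plaques are holomorphic, so they converge with all derivatives as $t\to0$. Hence the plaque of small height $t$ is a graph $w=f(z,t)$, with $f$ continuous, holomorphic in $z$, and $f(z,0)=0$. The H\"older bounds give, for some $c>0$,
\begin{equation}\label{eq:holder}
|f(z,t)|\ge c\,t^{1/\theta},\qquad|f(z,t)-f(z,t')|\le c^{-1}|t-t'|^\theta.
\end{equation}
Take coordinates $(x,s)$ on a product of balls in $\YY$. There $w\circ F=s^qu$ with $u$ a unit, and the preimage of the plaque is
\[
s^q=f(z\circ F(x,s),t)/u(x,s).
\]
For $0<t<\varepsilon$ the right side has $q$ continuous $q$-th roots $R(x,s,t)$. They are holomorphic in $(x,s)$ and tend uniformly to $0$ with $t$. By Cauchy's estimate, for small $t$ each is a contraction of a fixed $s$-disc, with constant at most $1/2$. Its fixed point $\sigma(x,t)$ is continuous, is holomorphic in $x$, and tends to $0$ with $t$. Moreover, for some $c'>0$,
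\begin{equation}\label{eq:sigma}
\begin{gathered}
|\sigma(x,t)|\ge c'\,t^{1/\theta},\\
\sigma(x,t')-\sigma(x,t)=O(t^\infty)\quad\text{if }t'-t=O(t^\infty).
\end{gathered}
\end{equation}
The first estimate is immediate from \eqref{eq:holder}. For the second, \eqref{eq:holder} gives $f(z,t'')/f(z,t)=1+O(t^\infty)$ for all $t''$ between $t$ and $t'$. So the two contractions differ by $O(t^\infty)$, and hence so do their fixed points.

Thus, near each point of $C$, the set $F^{-1}(\iota(M_+))$ consists of $q$ disjoint sheets. Each is a disjoint union of graphs $\{s=\sigma(x,t)\}$. The germs of the sheets form a $q$-fold covering of $C$. Let $\widehat C$ be a connected component of it. Germs of homeomorphisms of $[0,\varepsilon)$ at $0$ form a torsion-free group, so it suffices to show that the finite-index subgroup $\pi_1(\widehat C)$ has trivial holonomy on $M_+$. We replace $C$ by $\widehat C$, and $\YY$ by the corresponding covering of a neighborhood of $C$. Concavity is preserved, and one sheet is now distinguished globally.

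\smallskip\noindent\textbf{Step 2: $s$ is almost constant at each height.}
Take a new good covering, so fine that the distinguished sheet is given by graphs $s=\sigma_j(x_j,t_j)$ over a neighborhood of each $\overline V_j$. On overlaps, the $j$-th graph of height $t$ is the $k$-th graph of height $\gamma_{kj}(t)$. Let $\alpha_{kj}^t(x)$ be the $x_k$-coordinate of the point $(x,\sigma_j(x,t))$. Then $\alpha_{kj}^t\to\mathrm{id}$, and \eqref{eq:flat} and \eqref{eq:sigma} give
\[
\sigma_k(\alpha_{kj}^t(x),t)-\sigma_j(x,t)=O(t^\infty).
\]
Put $s_t=\sigma_1(x_0,t)$. We claim that
\begin{equation}\label{eq:osc}
\max_j\sup_{V_j^*}|\sigma_j(\cdot,t)-s_t|=O(t^\infty).
\end{equation}
Otherwise the left side exceeds a fixed power of $t$ along a sequence $t\to0$. By \eqref{eq:hull}, Lemma \ref{lem:limit} then applies to the functions $\sigma_j(\cdot,t)-s_t$, with $\lambda_{kj}=1$. It gives a holomorphic function on a connected neighborhood of $C$ which vanishes at $x_0$ but not identically. This contradicts Lemma \ref{lem:max}.

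\smallskip\noindent\textbf{Step 3: a compact collar.}
Shrink $\YY$ and choose a smooth retraction $r\colon\YY\to Y$ such that $(r,s)$ is a diffeomorphism onto an open subset of $Y\times\CC$. Let $P$ be the union of $C$ and the part of the distinguished sheet which lies in $r^{-1}(C)$ and has small height.

The maps $x\mapsto r(x,\sigma_j(x,t))$ tend to the identity in $C^\infty$. Hence $(r,t_j)$ are topological coordinates on $P$, and $P\to C$ is a germ of foliated interval bundle with transition maps $\gamma_{kj}$. For the same reason, its leaves have a negative Levi eigenvalue at their boundary points, which lie over $\partial C$. So the first assertion of Lemma \ref{lem:max} holds on each leaf. The function $s$ is continuous on $P$, holomorphic on the leaves, and injective on each fiber.

The function $\eta=\sum_j(\chi_j\circ r)\,t_j$ is strictly increasing on the fibers, and $t_j=\eta+O(\eta^\infty)$. By \eqref{eq:sigma} and \eqref{eq:osc}, we have $s=s_t+O(t^\infty)$ on $\{\eta=t\}$, while $|s_t|\ge c't^{1/\theta}$. Fix a small $t>0$ and put
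\[
K=\{\eta\le t\},\qquad T=\{\eta=t\}.
\]
Then $K$ is compact and connected, and $s(T)$ lies in a closed disc $B$ with $0\notin B$.

\smallskip\noindent\textbf{Step 4: the maximum principle.}
Let $Q$ be a non-constant polynomial. Suppose that the maximum of $|Q\circ s|$ on $K$ is not attained on $T$, and let $a$ be a maximum point. On the leaf of $K$ through $a$, consider the closed set where $s=s(a)$. Its points are maximum points and so do not lie on $T$. By Lemma \ref{lem:max}, the function $Q\circ s$, and hence $s$, is leafwise constant near each of them. Therefore $s$ is constant on the whole leaf. This leaf misses $T$, so it covers $C$. As $s$ is injective on fibers, the leaf is a section of $P\to C$.

Suppose that $C$ is the only leaf of $K$ which is a section. Then
\[
\max_K|Q\circ s|\le\max_{B\cup\{0\}}|Q|
\]
for all polynomials $Q$. By Runge's theorem, $s(K)\subset B\cup\{0\}$. This is impossible, because $s(K)$ is connected, contains $0$ and meets $B$.

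Hence a second leaf of $K$ is a section. The closed region $K'$ between it and $C$ is a compact union of leaves of $P$, each of which covers $C$. The argument above shows that $s$ is constant on the leaf through a maximum point of $|Q\circ s|$ on $K'$. So this maximum is attained on the fiber over $x_0$. The image $J=s(K'\cap r^{-1}(x_0))$ of this fiber is a simple arc. Since $\CC\setminus J$ is connected, Runge's theorem gives $s(K')\subset J$.

An arc has no interior. By the open mapping theorem, $s$ is constant on every leaf of $K'$. Each such leaf therefore meets the fiber over $x_0$ only once, and the holonomy is trivial on $M_+$. \qed

\subsection{Proof of Theorem \ref{thm:surface}}
We begin with (1). If $C$ is elliptic and $N_{C/L}$ is non-trivial of degree $0$, then $H^1(C,N_{C/L})=0$ and case (b) of Theorem \ref{thm:main} applies.

In the other two cases, $C$ has arbitrarily small compact neighborhoods $C'$ in $L$ which are concave. For finite Ueda type, use regular superlevel sets of the function in \S\ref{ss:review}. For $(C^2)>0$, use the tubes $\{\|\xi\|\le\varepsilon\}$, where $\xi$ is the canonical section of $\OO_L(C)$ and the metric has positive curvature along $C$. Since $C'$ lies in a tubular neighborhood of $C$, we have $\HH(C')=\HH(C)$. Case (c) applies to $C'$.

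For (2) we use the flat contraction
\begin{equation}\label{eq:phi}
\varphi(t)=t\bigl(1+t^2\log(1+e^{-1/t^2})\bigr)^{-1/2},
\end{equation}
which satisfies $e^{1/\varphi(t)^2}=e^{1/t^2}+1$. The change of variable in the next lemma is modeled on \cite[Example 1]{BI}.

\begin{lemma}\label{lem:model}
Let $w$ be a holomorphic submersion from a complex manifold to $\CC$, and let $G=h/w^k$ with $h$ holomorphic. For $|\operatorname{Im}w|<|\operatorname{Re}w|/2$, near $\{w=0\}$, put
\[
t=w\bigl(1+w^2\log(1+Ge^{-1/w^2})\bigr)^{-1/2}
\]
with principal branches, so that $e^{1/t^2}=e^{1/w^2}+G$. Then, near $\{w=0\}$, the set $\{w=0\}\cup\{\operatorname{Im}t=0\}$ is a $C^\infty$ Levi-flat hypersurface. The function $t$, extended by $0$, is a smooth transverse coordinate on it.
\end{lemma}

\begin{proof}
In the double sector we have $\operatorname{Re}(1/w^2)\ge\frac35|w|^{-2}$. So $t-w$ and all its derivatives are $O(|w|^\infty)$ there, locally uniformly along $\{w=0\}$. Let $\kappa$ be a smooth function of $\arg w$, supported in the sector and equal to $1$ near the real axis. Then $\hat t=w+\kappa\cdot(t-w)$ is smooth and agrees with $w$ to infinite order along $\{w=0\}$. The set in question is the smooth hypersurface $\{\operatorname{Im}\hat t=0\}$, since off $\{w=0\}$ both sets lie in the interior of $\{\kappa=1\}$. It is foliated by $\{w=0\}$ and by level sets of the holomorphic function $t$.
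\end{proof}

Choose a non-separating real-analytic simple closed curve $\Gamma\subset C$. Intersection with $\Gamma$ defines a surjection $a\colon\pi_1(C)\to\ZZ$. Complexify a real-analytic totally real annulus which contains $\Gamma$ and is not tangent to $C$. This gives coordinates $(\zeta,y)$ near $\Gamma$ in $L$ with
\[
C=\{y=0\},\qquad\Gamma=\{|\zeta|=1,\ y=0\}.
\]
Let $b(\zeta)$ be holomorphic near the unit circle. Cut a thin neighborhood of $C\times\{0\}$ in $L\times\CC$ along $\{|\zeta|=1\}$, and reglue it by
\[
(\zeta,y,w)\longmapsto(\zeta,\ y+w\,b(\zeta),\ w).
\]
Near $C$ we obtain a complex $3$-manifold $X$, with a submersion $w$ whose zero fiber is a neighborhood of $C$ in $L$. We shrink $X$ so that it retracts onto $C$. Let $\widetilde X$ be the infinite cyclic covering defined by $a$, and $\delta$ a generator of its deck group.

We claim that, for a suitable $b$ and after shrinking, there are $h\in\OO(\widetilde X)$ and $k\ge0$ with
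\begin{equation}\label{eq:abel}
h\circ\delta=h+w^k.
\end{equation}
If $C=\operatorname{div}(f)$, take $y=f$ and $b=1$. The analytic continuation of $f$ or $-f$ across the cut satisfies \eqref{eq:abel} with $k=1$.

Suppose that $(C^2)<0$, and put $N=N_{C/L}$. By the Riemann--Roch theorem there is a non-zero $\omega\in H^0(C,K_C\otimes N^{-1})$. The class in $H^1(C,N)$ of the extension
\[
0\to N\to N_{C/X}\to\OO_C\to0
\]
pairs with $\omega$ to give a non-zero constant times $\int_\Gamma b\,\omega$, where $\omega$ is written in the frame $dy$. Choose for $b$ a power of $\zeta$ for which this integral is non-zero. Then the dual sequence
\[
0\to\OO_C\to N_{C/X}^*\to N^{-1}\to0
\]
does not split. The bundle $N_{C/X}^*$ has positive degree. Let $\Lambda$ be a quotient line bundle of it. If $\OO_C\to\Lambda$ is zero, then $\Lambda\cong N^{-1}$. Otherwise this map has a zero, since an isomorphism would split the sequence. In both cases $\deg\Lambda>0$.

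By \S\ref{ss:review}, $N_{C/X}^*$ is ample, and $C$ has a neighborhood $W$ in $X$ with $\dim H^1(W,\OO)<\infty$. Regard $a$ as a class in this space. The classes $a,wa,w^2a,\dots$ are linearly dependent, so a non-zero polynomial in $w$ annihilates $a$. Near $C$ this polynomial is $w^k$ times a unit. After shrinking $X$, we get $w^ka=0$ in $H^1(X,\OO)$, which is the claim.

Apply Lemma \ref{lem:model} on $\widetilde X$ with $G=h/w^k$. Since $G\circ\delta=G+1$, we have $t\circ\delta=\varphi(t)$. Hence the hypersurface descends to a neighborhood of $C$ in $X$, and its holonomy group is generated by $\varphi$. This proves (2).

Finally, an elliptic curve not covered by (1) has either $(C^2)<0$, or trivial normal bundle and infinite type. In the latter case it is a regular fiber, by \S\ref{ss:review}. \qed

\smallskip
In higher genus, one case is not decided by Theorem \ref{thm:surface}.

\begin{problem}
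Let $C$ have genus at least $2$, non-trivial normal bundle of degree $0$, and infinite Ueda type. When is $(L,C)$ obstructing?
\end{problem}

\subsection{Proof of Corollary \ref{cor:iff}}
Suppose first that $\HH(C)$ is smoothly conjugate to a group of real-analytic germs. Then the coordinates $t_j$ can be chosen with real-analytic transition maps. Let $p$ be the retraction. In the charts $(z_j\circ p,t_j)$, each transition map is the product of a biholomorphism and a real-analytic function of $t$. Complexifying $t$ gives (2); see \cite{AF}.

If $\HH(C)$ is flat, this observation and Theorem \ref{thm:main} show that each of (1), (2), (3) is equivalent to the triviality of $\HH(C)$.

Otherwise, take a non-flat $\gamma\in\HH(C)$. It is smoothly conjugate to the time-one map of a non-zero polynomial vector field, by \cite{S} if $\gamma'(0)\ne1$ and by \cite{T} if $\gamma'(0)=1$. By \cite{Kop}, an orientation preserving smooth germ which commutes with this map belongs to the flow on each side of $0$. Its Taylor series forces the two times to agree. So $\HH(C)$ is conjugate into the flow, and (1), (2), (3) all hold. \qed

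\section{Some examples}

In this section $\varphi$ is the flat contraction \eqref{eq:phi}.

\begin{example}[The retraction cannot be omitted]
The simplest instance of Theorem \ref{thm:surface} (2) is
\[
X=(\CC^*\times\CC^2)\big/\bigl((\zeta,y,w)\sim(2\zeta,y+w,w)\bigr),\qquad G=y/w.
\]
The hypersurface is the closure of the branch of $\{\operatorname{Im}(e^{1/w^2}+y/w)=0\}$ which is infinitely tangent to $\{\operatorname{Im}w=0\}$. The elliptic curve $\{y=w=0\}$ satisfies (i) and (iii), with defining function $y$.
\end{example}

\begin{example}[Topological embeddings exist]
Consider the suspension defined near $t=0$ by $(\zeta,t)\sim(2\zeta,\varphi(t))$, $\zeta\in\CC^*$. The map
\[
(\zeta,t)\longmapsto\bigl(\zeta,\ \operatorname{sgn}(t)\exp(-e^{1/t^2})\bigr)
\]
induces a topological embedding of it into the surface $(\CC^*\times\CC)/((\zeta,w)\sim(2\zeta,w/e))$. This map is of class $C^\infty$ and is a holomorphic immersion on each leaf. So the H\"older condition on the inverse cannot be dropped from Theorem \ref{thm:main}. Products with polydiscs give examples in all dimensions. Compare Barrett's Lipschitz model of the Reeb foliation \cite{B}.
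\end{example}

\begin{example}[One flat contraction is not enough]
Take the tori
\[
(\CC\setminus\{0\})/(z\sim2z),\qquad(\CC\setminus\{1\})/(z\sim2z-1).
\]
Slit both along the same short segment near $z=i$ and glue them crosswise, as in the usual construction of branched affine structures. We obtain a curve $C$ of genus $2$. The coordinate $z$ continues to a holomorphic function $G$ on its universal covering, with
\[
G\circ\gamma=\lambda_\gamma G+b_\gamma,\qquad\lambda_\gamma>0,\quad b_\gamma\in\RR\qquad(\gamma\in\pi_1(C)).
\]
The monodromy group contains $2z$ and $2z-1$, and hence $z+1$.

Let $X$ be the suspension over $C$ of the holomorphic germs $w\mapsto w(1+w^2\log\lambda_\gamma)^{-1/2}$. They multiply $e^{1/w^2}$ by $\lambda_\gamma$. For the function $t$ of Lemma \ref{lem:model}, the deck transformation $\gamma$ acts by
\[
\frac1{t^2}\longmapsto\frac1{t^2}+\log\bigl(\lambda_\gamma+b_\gamma e^{-1/t^2}\bigr).
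\]
This preserves real values of $t$, so the hypersurface descends to $X$. It has $C$ as a compact leaf, and the bundle projection is a retraction as in (a). Yet $\HH(C)$ contains $\varphi$. Thus Theorem \ref{thm:main} needs flatness of the whole group, and Corollary \ref{cor:iff} needs commutativity.
\end{example}

\begin{example}[A Reeb foliation of $S^3$ in a complex $3$-manifold]
Let $\varphi_\pm$ equal $\varphi$ for $\pm t\ge0$ and the identity on the other side. Let $M_0$ be the suspension defined for $z\in\CC$ and $t$ near $0$ by
\[
(z,t)\sim(z+1,\varphi_+(t))\sim(z+i,\varphi_-(t)).
\]
Let $R_\pm$ be two copies of the open solid torus
\[
(\CC\times\RR)\big/\bigl((\xi,U)\sim(e^{-2\pi}\xi,U+1)\bigr).
\]
Attach them to $M_0$ by $U=e^{1/t^2}$, with $\xi=e^{-2\pi z}$ for $t>0$ and $\xi=e^{2\pi iz}$ for $t<0$. The result is $S^3$ with the Reeb foliation of \cite[Example 2.1]{KO}, for the holonomy germ $\varphi$. Define
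\[
(w,v)=\begin{cases}\bigl((\log(U-z))^{-1/2},\ 1/(U-z)\bigr)&(t>0),\\(0,0)&(t=0),\\(t,\ i/U)&(t<0).\end{cases}
\]
These functions are holomorphic in $z$. They are smooth, because $w-t$ and $v$ vanish to infinite order at $t=0$. The first generator fixes $(w,v)$. On both sides, the second acts by the holomorphic germ
\[
\Theta(w,v)=\Bigl(w\bigl(1+w^2\log(1-iv)\bigr)^{-1/2},\ \frac{v}{1-iv}\Bigr).
\]
Hence $(z,w,v)$ embeds $M_0$, after shrinking, into the holomorphic suspension $X_0$ of $(\mathrm{id},\Theta)$ over $\CC/(\ZZ+i\ZZ)$.

The function $I=ve^{1/w^2}$ is $\Theta$-invariant. On $M_0$ it equals $1$ for $t>0$ and $i$ for $t<0$. The function $U$ extends holomorphically as $z+1/v$ on the first side and as $i/v$ on the second. So $(\xi,U,I)$ maps a neighborhood of $M_0\cap\{\pm t>0\}$ in $X_0$ biholomorphically onto an open subset of
\[
X_\pm=\CC^3\big/\bigl((\xi,U,I)\sim(e^{-2\pi}\xi,U+1,I)\bigr).
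\]
This is compatible with the embeddings of $R_+$ and $R_-$ as $\{\operatorname{Im}U=0,\ I=1\}$ and $\{\operatorname{Im}U=0,\ I=i\}$. Shrink the three pieces so that they overlap in collars of two tori. Glue thin tubular neighborhoods of them, chosen to agree over the collars. We obtain a complex $3$-manifold which contains $S^3$ as a $C^\infty$ Levi-flat submanifold.

This answers the question in \cite[Example 5.1]{KO} for the germ $\varphi$; we make no claim for other flat germs. Products with polydiscs show that $n+1$ cannot be replaced by $n+2$ in Theorem \ref{thm:main}.
\end{example}

\end{document}
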